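\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\K}{\mathcal K}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
\newcommand{\oc}[1]{\mathopen]#1\mathclose]}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicities and nodal properties for the whole spectrum of a
  generalized buckling problem on balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the eigenvalue problem
  $\Delta^2u+\kappa^2u=-\lambda\Delta u$ with clamped boundary
  conditions on the unit ball of $\IR^N$. De Coster, Nicaise and
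  Troestler found the multiplicity of its first eigenvalue and the
  number of nodal regions of its first eigenfunction. Here all
  eigenvalues are considered. We prove that an eigenspace involves
  spherical harmonics of at most three different degrees, except for an
  explicit family of eigenvalues, which occur for a discrete set of
  values of $\kappa$. For these we cannot exclude a fourth degree, but
  there is no fifth, and a fourth would force an algebraic relation
  between two zeros of a Bessel function. We also give the exact number
  of zeros of the radial part of every separated eigenfunction, together
  with optimal bounds for it.
\end{abstract}

\section{Introduction}

A clamped elastic film which rests on a liquid and is slightly
compressed buckles according to the eigenvalue problem
\begin{equation}\label{eq:pbm}
  \begin{cases}
    \Delta^2u+\kappa^2u=-\lambda\Delta u&\text{in }B_1,\\
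    u=\partial_ru=0&\text{on }\partial B_1.
  \end{cases}
\end{equation}
Here $B_1$ is the unit ball of $\IR^N$, $N\ge2$, and $\kappa>0$ measures
the resistance of the liquid (see \cite{DNT} and the references
therein). Each eigenvalue can be written as
\[
  \lambda=\alpha^2+\beta^2,\qquad \alpha\beta=\kappa,\qquad\alpha>\beta>0.
\]
For every $k\in\IN$ there is an increasing sequence of eigenvalues
$\lambda_{k,\ell}(\kappa)$, $\ell\ge1$, with eigenfunctions
$R_{k,\ell}(r)S(x/|x|)$, where $S$ is any spherical harmonic of degree
$k$, and these exhaust the spectrum. The multiplicity of an eigenvalue
$\lambda$ is therefore determined by its set of \emph{degrees}
\[
  \K=\{k\in\IN\mid\lambda=\lambda_{k,\ell}(\kappa)\text{ for some }\ell\}.
\]
Indeed, it is the sum over $k\in\K$ of the dimensions of the spaces of
spherical harmonics of degree $k$.

De Coster, Nicaise and Troestler \cite{DNT} showed that, for the first
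eigenvalue, $\K$ is $\{0\}$, $\{1\}$, $\{0,1\}$ or $\{0,1,2\}$, according
to the position of $\kappa$ among products of zeros of Bessel functions.
They also counted the zeros of $R_{k,1}$, and they pointed out that their
argument does not carry over to $\ell>1$ \cite[Remark~5.7]{DNT}. In
\cite{DNT2} they replaced $\kappa^2$ by a negative number, in which case
$R_{k,\ell}$ always has $\ell-1$ zeros. Antunes, Buoso and Freitas
\cite{ABF} described the branches $\lambda_{k,\ell}$ by means of Robin
eigenvalues and found their asymptotic behaviour. To our knowledge, for
$\kappa>0$, neither the zeros of $R_{k,\ell}$ with $\ell>1$ nor a uniform
bound on the size of $\K$ have been obtained so far.

Bounds of the latter kind are of an arithmetic nature. For $\kappa=0$,
Siegel's theorem on the zeros of Bessel functions \cite{Siegel} shows
that $\K$ has one element. For the vibrating plate, where
$\beta=\mathrm i\alpha$, Lvovsky and Mangoubi \cite{LM} proved that at
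most three degrees share an eigenvalue of the disk, and Mangoubi and
Rosenblatt \cite{MR} lowered this number to two in every dimension. We
borrow their general plan: too many degrees should force $\alpha$ and
$\beta$ to be algebraic, against Siegel's theorem. In those works there
is one parameter, and one has to show that a polynomial in one variable
is not zero. Here there are two, and one has to show that certain
algebraic curves have no common component. This is where most of the work
lies.

Section~\ref{sec:prelim} collects facts on the recurrence satisfied by
Bessel functions. In Section~\ref{sec:local} we examine a hypothetical
common component near $\alpha=0$, and in Section~\ref{sec:mult} we show
that it does not exist. To state the outcome, set
$\nu_k=k+\frac{N-2}2$ and call the eigenvalue $\lambda$ \emph{resonant}
if $\alpha$ and $\beta$ are zeros of the same function $J_{\nu_k}$. This
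requires $\kappa$ to belong to the discrete set of the products
$j_{\nu_k,m}\,j_{\nu_k,n}$, $m<n$.

\begin{Thm}\label{thm:mult}
  Let $N\ge2$, $\kappa>0$, and let $\lambda$ be any eigenvalue
  of~\eqref{eq:pbm}.
  \begin{itemize}
  \item If $\lambda$ is not resonant, then $\K$ has at most three
    elements. It has at most two if, in addition, $\kappa$ is algebraic.
  \item If $\lambda$ is resonant, with $\alpha=j_{\nu_k,n}$ and
    $\beta=j_{\nu_k,m}$, then $\K$ consists of $\{k-1,k,k+1\}\cap\IN$ and
    of at most one further degree. The latter can only exist if
    $j_{\nu_k,n}$ and $j_{\nu_k,m}$ are algebraically dependent over $\IQ$.
  \item For all but countably many $\kappa$, every eigenvalue has
    exactly one degree.
  \end{itemize}
\end{Thm}

In the disk, multiplicities are thus at most $6$ for non-resonant
eigenvalues and at most $8$ in general, while every resonant eigenvalue
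with $k\ge2$ has multiplicity at least $6$. We expect that the optimal
bound of three degrees holds without exception. We do not prove this, but
the theorem reduces it to the algebraic independence of two zeros of a
Bessel function (see Remark~\ref{rem:schanuel}).

Section~\ref{sec:nodal} is devoted to nodal properties. With
\begin{gather*}
  F_\nu(\alpha,\beta)=\beta J_\nu(\alpha)J_\nu'(\beta)
  -\alpha J_\nu(\beta)J_\nu'(\alpha),\\
  \rho_\nu(z)=\bigl(J_\nu(z)^2+z^2J_\nu'(z)^2\bigr)^{1/2},
\end{gather*}
the result reads as follows.

\begin{Thm}\label{thm:nodal}
  Let $N\ge2$, $\kappa>0$, $k\in\IN$, $\ell\ge1$, $\nu=\nu_k$, and let
  $\alpha,\beta$ correspond to $\lambda_{k,\ell}$. Define $n\in\IN$ by
  $j_{\nu,n}\,j_{\nu,n+\ell}<\kappa\le j_{\nu,n+1}\,j_{\nu,n+\ell+1}$.
  The function $r\mapsto F_\nu(\alpha r,\beta r)$ has exactly $\ell$ roots
  $r_1<\dots<r_\ell=1$ in $\oc{0,1}$. Set $t_0=(\alpha/\beta)^\nu$ and
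  $t_i=\rho_\nu(\alpha r_i)/\rho_\nu(\beta r_i)$.
  \begin{itemize}
  \item The number of zeros of $R_{k,\ell}$ in $\oo{0,1}$, counted with
    multiplicity, is
    \[
      Z=n+\eta+2s,\qquad
      s=\#\{i\mid 0<i<\ell,\ \ell-i\text{ even},\ t_i\ge t_\ell\},
    \]
    where $\eta=1$ if $\ell$ is even and $t_0>t_\ell$, and $\eta=0$
    otherwise. In particular $n\le Z\le n+\ell-1$. The multiple zeros are
    the points $r_i$ with $\ell-i$ even and $t_i=t_\ell$.
  \item If $\nu>1/2$, then $\eta=1$ for every even $\ell$.
  \item For every $N$, $k$ and $\ell$, each of the extreme values $s=0$
    and $s=\lfloor(\ell-1)/2\rfloor$ is taken for arbitrarily large
    $\kappa$, and so is $Z=n+\ell-1$.
  \end{itemize}
\end{Thm}

When the zeros are simple, $R_{k,\ell}S$ has $Z+1$ times as many nodal
regions as $S$. For $\ell=1$ we get $Z=n$, which is the count of
\cite{DNT}. For $\ell=2$ and $\nu>1/2$ we get $Z=n+1$.
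Section~\ref{sec:ext} discusses other values of the parameters.

Throughout, $\IN=\{0,1,\dots\}$, $I=\{\nu_k\mid k\in\IN\}$, $j_{\nu,n}$ is
the $n$-th positive zero of $J_\nu$, $j_{\nu,0}=0$, and
$M_\nu^2=J_\nu^2+Y_\nu^2$. The classical results that we need are stated
in the appendix.

\section{Preliminaries}\label{sec:prelim}

By \cite[Proposition~4.2 and Section~6]{DNT}, $k\in\K$ if and only if
$F_{\nu_k}(\alpha,\beta)=0$. Let $\nu=\nu_k$, $\rho=\rho_\nu$, and write
$J_\nu=\rho\sin\psi$, $zJ_\nu'=\rho\cos\psi$, with $\psi$ continuous and
$\psi(0^+)\in\oc{0,\pi/2}$. Bessel's equation gives
\[
  z\rho^2\psi'=z^2J_\nu'^2+(z^2-\nu^2)J_\nu^2
  =2\int_0^z\xi J_\nu(\xi)^2\,d\xi>0
\]
(compare \cite[Lemma~4.1]{DNT}), so $\psi$ is increasing and
$\psi(j_{\nu,n})=n\pi$ for $n\ge1$. Since
$F_\nu(\alpha,\beta)=\rho(\alpha)\rho(\beta)\sin(\psi(\alpha)-\psi(\beta))$,
the eigenvalue $\lambda_{k,\ell}$ is determined by
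\begin{equation}\label{eq:branch}
  \psi(\alpha)-\psi(\beta)=\ell\pi,\qquad\alpha\beta=\kappa .
\end{equation}
It is thus an analytic function of $\kappa>0$, and
\begin{equation}\label{eq:R}
  R_{k,\ell}(r)=r^{-\frac{N-2}2}\Bigl(J_\nu(\alpha r)
  -(-1)^\ell\frac{\rho(\alpha)}{\rho(\beta)}J_\nu(\beta r)\Bigr).
\end{equation}

From now until the end of Section~\ref{sec:mult}, $\alpha$ and $\beta$ are
arbitrary non-zero \emph{complex} numbers such that $a:=\alpha^2$ and
$b:=\beta^2$ are different, and
\[
  \Sigma=\{\nu\in I\mid F_\nu(\alpha,\beta)=0\}.
\]
The pair is \emph{resonant} if $J_\mu(\alpha)=J_\mu(\beta)=0$ for some
$\mu\in I$, which is then fixed.

\begin{Lem}\label{lem:transc}
  If $\Sigma\ne\emptyset$, then $a$ or $b$ is transcendental.
\end{Lem}

\begin{proof}
  Assume that both are algebraic. If $\nu$ is an integer, \eqref{A:rec}
  shows that $F_\nu(\alpha,\beta)$ is a non-degenerate bilinear form in
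  $(J_0,J_0')(\alpha)$ and $(J_0,J_0')(\beta)$ with algebraic
  coefficients. It is not zero, by Siegel's theorem. If $2\nu$ is odd,
  then $\sqrt{\pi z/2}\,(J_\nu,zJ_\nu')
  =e^{\mathrm iz}V_+(z)+e^{-\mathrm iz}V_-(z)$, where $V_\pm(z)$ are
  linearly independent vectors with entries in $\Qb[z,1/z]$. The four
  numbers $\pm\alpha\pm\beta$ are distinct. By the Lindemann--Weierstrass
  theorem, $F_\nu(\alpha,\beta)=0$ would make $V_+(\alpha)$ parallel to
  both $V_+(\beta)$ and $V_-(\beta)$, which is impossible.
\end{proof}

By a \emph{solution with parameter $z$} we mean a non-zero sequence
$(\gamma_i)_{i\in\nu_0+\IZ}$ such that
\begin{equation}\label{eq:rec}
  \gamma_{i-1}+\gamma_{i+1}=\frac{2i}z\,\gamma_i .
\end{equation}
Examples are $u_i=J_i(\alpha)$ and $v_i=J_i(\beta)$. We consider the
quotients, possibly infinite,
\[
  x_i=\frac{\alpha u_{i-1}}{u_i},\quad p_i=\frac{\alpha u_{i+1}}{u_i},\quad
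  y_i=\frac{\beta v_{i-1}}{v_i},\quad q_i=\frac{\beta v_{i+1}}{v_i}.
\]
They satisfy
\begin{equation}\label{eq:ric}
  p_i=2i-x_i,\quad x_{i+1}=a/p_i,\qquad q_i=2i-y_i,\quad y_{i+1}=b/q_i .
\end{equation}
As $F_\nu(\alpha,\beta)=\alpha u_{\nu+1}v_\nu-\beta u_\nu v_{\nu+1}$ by
\eqref{A:rec}, we have $\nu\in\Sigma$ if and only if $x_\nu=y_\nu$.

\begin{Lem}\label{lem:gap}
  In the resonant case, $\Sigma$ contains $\{\mu-1,\mu,\mu+1\}\cap I$. In
  the non-resonant case, two elements of $\Sigma$ differ by at least $3$.
\end{Lem}

\begin{proof}
  The first claim is clear from the above expression of $F_\nu$ and from
  \eqref{eq:rec}. In the non-resonant case, $\nu\in\Sigma$ implies
  $p_\nu=q_\nu\notin\{0,\infty\}$. Then $x_{\nu+1}\ne y_{\nu+1}$ and
  $1/x_{\nu+2}-1/y_{\nu+2}=2(\nu+1)(1/a-1/b)\ne0$.
\end{proof}

In the resonant case, the elements $\nu$ of $\Sigma$ with
$|\nu-\mu|\ge2$ will be called \emph{extra}.

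\begin{Lem}\label{lem:E}
  Let $\gamma$ be a real solution with parameter $z>0$ and let
  $E_i=z^2(\gamma_i^2-\gamma_{i-1}\gamma_{i+1})$. There is $C>0$ such that
  \begin{equation}\label{eq:EM}
    E_m=z^2\gamma_{m\pm1}^2=C/M_m^2(z)\qquad\text{whenever }\gamma_m=0.
  \end{equation}
  If $\gamma_m=\gamma_n=0$ with $0\le m<n$, then $n\ge m+3$, $z>j_{m,1}$ and
  \begin{equation}\label{eq:Esum}
    E_m-E_n=2\sum_{m<i<n}i\gamma_i^2,\qquad
    \frac{E_m}{E_n}-1\ge\frac{n^2-m^2}{2(z^2-m^2)} .
  \end{equation}
\end{Lem}

\begin{proof}
  Write $\gamma_i=AJ_i(z)+BY_i(z)$. If $\gamma_m=0$, then $(A,B)$ is
  parallel to $(Y_m(z),-J_m(z))$, and \eqref{A:cas} gives \eqref{eq:EM}
  with $C=4(A^2+B^2)/\pi^2$.

  Let $\gamma_m=\gamma_n=0$ and, say, $\gamma_{m+1}>0$. Then
  $\gamma_{m+2}>0$, so $n\ge m+3$. If $z\le j_{m,1}$, then $J_m(z)\ge0$ and
  $J_i(z)>0$ for $i>m$. The quantity
  $J_i(z)\gamma_{i+1}-J_{i+1}(z)\gamma_i$ does not depend on $i$ and is
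  non-negative for $i=m$. Hence $\gamma_i/J_i(z)$ is non-decreasing for
  $i>m$, which contradicts $\gamma_n=0$.

  From \eqref{eq:rec} one gets
  \[
    E_{i-1}-E_{i+1}=4i\gamma_i^2,\qquad
    E_i=(z^2-2i^2)\gamma_i^2+\tfrac12z^2(\gamma_{i-1}^2+\gamma_{i+1}^2).
  \]
  Since $E_{m+1}=E_m$ and $E_{n-1}=E_n$, the first identity yields the
  equality in \eqref{eq:Esum}, and also $E_i\ge E_n$ for $m\le i\le n$.
  Multiplying the second one by $i$ and summing, we obtain
  \[
    \frac{n^2-m^2}2E_n\le\frac{mE_m+nE_n}2+\sum_{m<i<n}iE_i
    =2\sum_{m<i<n}i(z^2-i^2)\gamma_i^2\le(z^2-m^2)(E_m-E_n).\qedhere
  \]
\end{proof}

In the resonant case, $u$ and $v$ are given by Lommel polynomials. Let
$L_i(z)$ be the solution with $L_\mu=0$ and $zL_{\mu+1}=1$. For $\nu\in I$
with $|\nu-\mu|\ge2$, let $m$ be the neighbour of $\nu$ on the side of
$\mu$, let $g=|m-\mu|$, and set $f_\nu(z^2)=zL_m(z)/L_\nu(z)$. Then
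$f_\nu(a)$ equals $p_\nu$ if $\nu<\mu$ and $x_\nu$ if $\nu>\mu$. So $\nu$
is extra if and only if $f_\nu(a)=f_\nu(b)$.

\begin{Lem}\label{lem:lommel}
  The function $f_\nu$ is rational of degree $\lceil g/2\rceil$. Its zeros
  are simple; they are $0$ and the squares of the positive zeros of $L_m$.
  In lowest terms, its denominator is $Q(z^2)=z^{g+1}L_\nu(z)$, and
  $|Q(0)|$ is the product of the $g$ numbers $2i$ with $i$ strictly between
  $\mu$ and $\nu$. If $z$ is the $h$-th positive zero of $L_m$, then
  \begin{equation}\label{eq:cos}
    \min(m,\mu)+1\le z\cos(h\pi/g)\le\max(m,\mu)-1 .
  \end{equation}
\end{Lem}

\begin{proof}
  Let $A$ be the adjacency matrix of the path formed by the $g-1$ indices
  $i$ strictly between $\mu$ and $m$, and let $D=\operatorname{diag}(i)$.
  By \eqref{eq:rec}, $z^gL_m(z)=\pm\det(2D-zA)$. The eigenvalues of
  $A\gamma=\xi D\gamma$ are real, simple and symmetric about $0$. Hence
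  $z^gL_m$ is a polynomial in $z^2$ of degree $\lfloor(g-1)/2\rfloor$ with
  simple positive roots, and its value at $0$ is $\pm\det2D$. The same holds
  for $z^{g+1}L_\nu$, with $g+1$ in place of $g$. As $L_m$ and $L_\nu$ have
  no common zero, the claims on $f_\nu$ follow. Finally, the $h$-th largest
  eigenvalue of $A$ is $2\cos(h\pi/g)>0$ and that of $A\gamma=\xi D\gamma$
  is $2/z$. The min-max principle gives \eqref{eq:cos}.
\end{proof}

\section{Behaviour near $\alpha=0$}\label{sec:local}

The field $\mathbb F=\Qb(\alpha,\beta,(u_i),(v_i))$ is finitely generated
over $\Qb$. The field $\mathbb P$ of formal Puiseux series in $t$ with
complex coefficients is algebraically closed and has infinite transcendence
degree over $\Qb$. Consequently every $\Qb$-embedding of a subfield of
$\mathbb F$ into $\mathbb P$ extends to $\mathbb F$. In particular, any
transcendental element of $\mathbb F$ can be sent to $t$, or to $1/t$. Such
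embeddings preserve \eqref{eq:rec}, \eqref{eq:ric} and the equalities
$x_\nu=y_\nu$. They play the role of branches of an algebraic curve
through the given point.

A series is $O(1)$ if it contains no negative power of $t$, and $o(1)$ if it
contains only positive powers. It is a \emph{unit} if it is $O(1)$ but not
$o(1)$. We write $x\equiv y$ if $x-y=o(1)$.

In this section we fix an embedding in which $a=o(1)$. In the resonant case
let $i_*=\mu$. Otherwise let $i_*$ be the least positive $i\in I$ with
$x_i\not\equiv2i$, or $i_*=\infty$ if there is none. In both cases
\eqref{eq:ric} gives, by induction,
\[
  x_i\equiv2i\quad(0<i<i_*),\qquad p_i\equiv2i\quad(i>i_*).
\]
Call $\nu\in I$ \emph{low} if $\nu\le i_*-2$ and \emph{high} if
$\nu\ge i_*+2$. Then
\begin{equation}\label{eq:lowhigh}
  p_\nu=\frac{a\,(1+o(1))}{2(\nu+1)}\quad(\nu\text{ low}),\qquad
  x_\nu=\frac{a\,(1+o(1))}{2(\nu-1)}\quad(\nu\text{ high}).
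\end{equation}
In the non-resonant case, Lemma~\ref{lem:gap} shows that at most one element
of $\Sigma$ is neither low nor high.

\begin{Lem}\label{lem:corner}
  Assume that $b$ is not a unit. Then $\#\Sigma\le2$ in the non-resonant
  case, and there is no extra index in the resonant case.
\end{Lem}

\begin{proof}
  If $\nu$ is extra, then $f_\nu(b)=f_\nu(a)=o(1)$. As $f_\nu(\infty)\ne0$,
  this forces $b=o(1)$. But $0$ is a simple zero of $f_\nu$, so $b=a$, a
  contradiction. We now turn to the non-resonant case.

  Let $b=o(1)$ and suppose that $\nu$ is the middle one of three elements of
  $\Sigma$. Then $x_\nu=y_\nu$ is finite, and one of $x_\nu$, $p_\nu$ is not
  $o(1)$. Assume that it is $x_\nu$. Then $x_i\equiv y_i\equiv2i$ for
  $0<i<\nu$, and $\delta_i=x_i-y_i$ satisfies
  \[
    \delta_{i-1}=\frac{b-a}{x_i}+\frac{b\,\delta_i}{x_iy_i}.
  \]
  Thus $\delta_{\nu-1}=(b-a)O(1)$ and, by induction,
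  $\delta_{i-1}=(b-a)(\frac1{2i}+o(1))\ne0$ for $1\le i\le\nu-1$. So $\Sigma$
  has no element below $\nu-1$, which contradicts Lemma~\ref{lem:gap}. If
  $p_\nu$ is not $o(1)$, the same argument for increasing $i$, applied to
  $p_i-q_i$, excludes the elements above $\nu+1$.

  Let $1/b=o(1)$. If $y_i=O(1)$, then \eqref{eq:ric} shows that $y_{i+1}$ is
  not $O(1)$ and that $y_{i+2}\equiv y_i-2i$. If $\nu\in\Sigma$ is low or
  high, then $y_\nu\equiv2\nu$ or $y_\nu\equiv0$. Hence, for $\nu'\ge\nu+3$,
  $y_{\nu'}$ is either not $O(1)$ or congruent to a negative number, so that
  $\nu'$ is not a low or high element of $\Sigma$. Therefore $\#\Sigma\le2$.
\end{proof}

When $b$ is a unit, we \emph{mark} the following indices $m$ and give them a
weight $w_m$:
\begin{itemize}
\item $m=\nu+1$, with $w_m=1/m$, for every low $\nu\in\Sigma$;
\item $m=\nu-1$, with $w_m=-1/m$, for every high $\nu\in\Sigma$;
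\item $m=\mu$, with $w_m=0$, in the resonant case.
\end{itemize}

\begin{Lem}\label{lem:marked}
  Assume that $b\equiv b_0\in\IC\setminus\{0\}$ and that at least two indices
  are marked. Then $b_0=\beta_0^2$ for an algebraic number $\beta_0>0$, and a
  real solution $\gamma$ with parameter $\beta_0$ vanishes at all marked
  indices. Moreover there are real numbers $c$, $\sigma$, with $c$ algebraic,
  such that $b=b_0+(c+o(1))a$ and
  \begin{equation}\label{eq:line}
    w_m=c-\sigma M_m^2(\beta_0)\qquad\text{for every marked }m.
  \end{equation}
\end{Lem}

\begin{proof}
  Let $\beta\equiv\beta_0$. Rescale $v$ so that its terms are $O(1)$ and not
  all $o(1)$. Their constant terms form a solution $\gamma$ with parameter
  $\beta_0$. By \eqref{eq:lowhigh}, $\gamma_m=0$ for every marked $m$. Since
  then $\gamma_{m-1}=-\gamma_{m+1}$, we get in all three cases
  \begin{equation}\label{eq:w}
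    \beta v_m/v_{m+1}=-\tfrac12(w_m+o(1))\,a .
  \end{equation}
  Let $m<n$ be marked. As in the proof of Lemma~\ref{lem:lommel},
  $2/\beta_0$ is an eigenvalue of a problem $A\gamma=\xi D\gamma$, so
  $\beta_0$ is real and algebraic. Changing $(\beta,v_i)$ into
  $(-\beta,(-1)^{i-\nu_0}v_i)$ if necessary, and multiplying $v$ by a
  constant, we may assume that $\beta_0>0$ and that $\gamma$ is real.

  Set $W_i=v_i\gamma_{i+1}-v_{i+1}\gamma_i$. Then
  $W_i-W_{i-1}=2i(1/\beta_0-1/\beta)v_i\gamma_i$, and \eqref{eq:Esum} yields
  \[
    W_n-W_m=\frac{b-b_0}{2\beta_0^3}\,(E_m-E_n+o(1)),\qquad E_m>E_n .
  \]
  On the other hand, \eqref{eq:w} gives
  $W_m=-a(w_mE_m+o(1))/(2\beta_0^3)$, and similarly for $W_n$. Hence
  \[
    \frac{b-b_0}a\equiv c:=\frac{w_mE_m-w_nE_n}{E_m-E_n}\in\IQ(\beta_0).
  \]
  The left-hand side shows that $c$ does not depend on the pair $m,n$. So
  $(c-w_m)E_m$ is the same for all marked $m$, and \eqref{eq:EM} gives
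  \eqref{eq:line}.
\end{proof}

\begin{Lem}\label{lem:pattern}
  If $b$ is a unit, $\Sigma$ cannot contain three low indices, nor three high
  indices. If it contains two high indices, then it contains no low index and
  the pair is not resonant.
\end{Lem}

\begin{proof}
  By \eqref{A:nich}, $m\mapsto M_m^2(\beta_0)$ is increasing and convex. The
  weights are pairwise different, so $\sigma\ne0$, and \eqref{eq:line} shows
  that $w_m$ is monotone in $m$. This gives the second claim. For three low or
  three high indices, \eqref{eq:line} says that the strictly convex function
  $1/m+|\sigma|M_m^2(\beta_0)$ takes the same value three times.
\end{proof}

\section{Multiplicity of the eigenvalues}\label{sec:mult}

Our aim is to show that the following assumption is contradictory.
\begin{itemize}
\item[(H)] Either the pair is non-resonant and $\#\Sigma\ge4$, or it is
  resonant and there are two extra indices.
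\end{itemize}
Under (H), consider an embedding in which $a=o(1)$. By
Lemma~\ref{lem:corner}, $b$ is a unit. By Lemma~\ref{lem:pattern} there are
marked indices $0<m_1<m_2<m_3$ whose weights $(w_1,w_2,w_3)$ are of one of
the following types.
\begin{itemize}
\item[(A)] $(1/m_1,\,1/m_2,\,-1/m_3)$. This is the non-resonant case. Here
  $\Sigma$ has exactly four elements: the first two are low, the last is high
  and the third is neither. By Lemma~\ref{lem:gap}, $m_3\ge m_2+4$.
\item[(B)] $(1/m_1,\,1/m_2,\,0)$, with $m_3=\mu$.
\item[(C)] $(1/m_1,\,0,\,-1/m_3)$, with $m_2=\mu$.
\end{itemize}
Once two extra indices have been chosen in the resonant case, the $m_i$ and
$w_i$ depend only on $\Sigma$ and $\mu$, not on the embedding. By symmetry,
they are also the same for the embeddings in which $b=o(1)$. Since
$w_1>w_2>w_3$, we have $\sigma>0$ and $c>0$ in \eqref{eq:line}.

We first prove that $b$ is a M\"obius function of $a$.

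\begin{Prop}\label{prop:inv}
  Under \textup{(H)}, the numbers $b_0$ and $c$ do not depend on the embedding.
  Moreover $a$ and $b$ are transcendental and, with $\tau=b_0/(1+c)$,
  \begin{equation}\label{eq:inv}
    b=\iota(a):=\tau-\frac{c\tau^2}{a-\tau}.
  \end{equation}
\end{Prop}

\begin{proof}
  By \eqref{eq:line} and \eqref{A:nich}, $z=\beta_0$ solves
  \begin{equation}\label{eq:unique}
    \int_0^\infty K_0(2z\sinh\xi)\,G(\xi)\,d\xi=0,
  \end{equation}
  where
  \begin{multline*}
    G(\xi)=(w_1-w_2)(\cosh2m_3\xi-\cosh2m_2\xi)\\
    -(w_2-w_3)(\cosh2m_2\xi-\cosh2m_1\xi).
  \end{multline*}
  Being a combination of six exponentials, $G$ has at most five real zeros,
  counted with multiplicity. It is even and vanishes at $0$, so it has at most
  one positive zero $\xi_0$, and \eqref{eq:unique} forces it to change sign
  there. Suppose that $z_1<z_2$ both solve \eqref{eq:unique}. The quotient
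  $k(\xi)=K_0(2z_2\sinh\xi)/K_0(2z_1\sinh\xi)$ is decreasing (see the
  appendix). Then $(k(\xi)-k(\xi_0))K_0(2z_1\sinh\xi)G(\xi)$ has a constant
  sign and zero integral, which is absurd. Thus $b_0$ is unique, and so is $c$
  by \eqref{eq:line}.

  Now consider the element
  \[
    \zeta=1-\tau\Bigl(\frac1a+\frac1b\Bigr)+\frac{\tau b_0}{ab}
  \]
  of $\mathbb F$. In an embedding with $a=o(1)$ we have
  $\zeta=(b_0-\tau-\tau c+o(1))/b=o(1)$. Likewise $\zeta=o(1)$ if $b=o(1)$. In
  every other embedding $\zeta=O(1)$. So $\zeta$ cannot be sent to $1/t$, and it
  is algebraic. By Lemma~\ref{lem:transc} there is an embedding with $a=o(1)$ or
  $b=o(1)$, whence $\zeta=0$. This is \eqref{eq:inv}, and it shows that $a$ and
  $b$ are both transcendental.
\end{proof}

The map $\iota$ is an involution which exchanges $0$ and $b_0$. On
$\IR\cup\{\infty\}$ it preserves the orientation and has no fixed point. The
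rational functions invariant under $\iota$ are the rational functions of
$a+\iota(a)-b_0=a(a-b_0)/(a-\tau)$. Such a function has an even degree $2h$, and
its denominator $Q$ in lowest terms is a form of degree $h$ in $a(a-b_0)$ and
$a-\tau$. As $b_0-\tau=c\tau$, this gives
\begin{equation}\label{eq:Q}
  |Q(b_0)|=c^h\,|Q(0)| .
\end{equation}
We use this second piece of information on $c$ to exclude the three types.
Below, $M_i$ stands for $M_i(\beta_0)$.

\begin{Lem}\label{lem:C}
  Type \textup{(C)} does not occur.
\end{Lem}

\begin{proof}
  Let $\nu$ be one of the two extra indices, with $m$ and $g$ as in
  Lemma~\ref{lem:lommel}. Since $f_\nu(a)=f_\nu(\iota(a))$ and $a$ is
  transcendental, $f_\nu$ is invariant. Its degree is $2h=\lceil g/2\rceil$, so
  $g/h\ge3$. The map $\iota$ permutes the $2h$ real zeros of $f_\nu$, and it must
  shift them cyclically by $h$. Thus $\beta_0=\sqrt{\iota(0)}$ is the $h$-th
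  positive zero of $L_m$. By \eqref{eq:EM}, $|\beta_0L_\nu(\beta_0)|=M_\mu/M_m$.
  So \eqref{eq:Q} reads
  \[
    c^h=\frac{M_\mu}{M_m}\prod_i\frac{\beta_0}{2i},
  \]
  where $i$ runs over the $g$ indices strictly between $\mu$ and $\nu$.

  Write $g,h$ for the extra index below $\mu$ and $g',h'$ for the one above, and
  set $X=\beta_0/(2\mu)$. As $M_i$ increases with $i$, the last formula gives
  \[
    X^{g/h}<c<X^{g'/h'} .
  \]
  On the other hand, by \eqref{eq:cos}, $\beta_0\cos(h\pi/g)\le\mu-1$ and
  $\beta_0\cos(h'\pi/g')\ge\mu+1$. Hence $g/h<g'/h'$ and, because
  $\cos(h\pi/g)\ge1/2$, also $X<1$. This is a contradiction.
\end{proof}

\begin{Lem}\label{lem:AB}
  Types \textup{(A)} and \textup{(B)} do not occur.
\end{Lem}

\begin{proof}
  Write $m=m_1$, $n=m_2$, $g=n-m\ge3$, $\theta=m/n$ and $X=\beta_0/(m+n-1)$. The
  two low elements of $\Sigma$ are $m-1$ and $n-1$.

  \emph{Step 1: $m>4$ and $\beta_0>n+4$.} By \eqref{A:nich}, $M_i^2$ is a strictly
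  convex function of $i^2$. So \eqref{eq:line} implies
  \[
    \frac{w_2-w_3}{m_3^2-n^2}>\frac{w_1-w_2}{n^2-m^2}=\frac1{mn(m+n)} .
  \]
  For type (A) this means $m(m+n)>m_3(m_3-n)\ge4(n+4)$. For type (B) it means
  $m(m+n)>m_3^2-n^2\ge6n+9\ge4(n+4)$, as $n\ge4$. In both cases $m>4$, so $n>7$.
  Since $\gamma_n=\gamma_{m_3}=0$, Lemma~\ref{lem:E} and \eqref{A:j} give
  $\beta_0>j_{n,1}>n+4$.

  \emph{Step 2: an upper bound for $c$.} By \eqref{eq:line} and \eqref{eq:EM},
  $c-w_1=(w_1-w_2)/(E_m/E_n-1)$. With \eqref{eq:Esum} we obtain
  \begin{equation}\label{eq:upper}
    cm\le1+\frac{2(b_0-m^2)}{n(m+n)}
    \le\frac{(1-\theta)(1+2\theta)}{1+\theta}+2(1+\theta)X^2 .
  \end{equation}

  \emph{Step 3: $x_{n-1}$ is an invariant rational function of $a$.} Let $T(a)$ be
  the product, from left to right, of the matrices
  $\bigl(\begin{smallmatrix}2(i-1)&-a\\1&0\end{smallmatrix}\bigr)$,
  $i=m,\dots,n-1$. Then $\det T(a)=a^g$ and, by \eqref{eq:ric},
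  \[
    T(a)\binom{x_{n-1}}1=x_m\cdots x_{n-1}\binom{x_{m-1}}1 .
  \]
  Embed $\Qb(a+b)$ by $a+b\mapsto t+\iota(t)$ and consider any extension to
  $\mathbb F$. It sends $\{a,b\}$ to $\{t,\iota(t)\}$. Exchanging the roles of
  $\alpha$ and $\beta$ does not affect $x_{n-1}=y_{n-1}$, so we may assume $a=t$.
  Then $x_m,\dots,x_{n-1}$ are units and $x_{m-1}=O(1)$. The matrix $T(b)$ and its
  inverse have $O(1)$ entries, and $T(b)$ sends $(x_{n-1},1)$ to a multiple of
  $(x_{m-1},1)$. The factor is therefore a unit. Hence $(x_{n-1},1)$ is an
  eigenvector of $T(\iota(t))^{-1}T(t)$ whose eigenvalue is a unit. The
  determinant of this matrix is $o(1)$, so there is only one such direction. Thus
  $x_{n-1}$ has the same image in all extensions, that is, $x_{n-1}\in\Qb(a+b)$.

  \emph{Step 4: a lower bound for $c$.} Write $x_{n-1}=P(a)/Q(a)$ in lowest terms
  and set $(\tilde P,\tilde Q)^{\mathsf T}=T\,(P,Q)^{\mathsf T}$. We have
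  $P(0)/Q(0)=2(n-1)$, so
  \[
    \tilde Q(0)=Q(0)\prod_{i=m}^{n-1}2i\ne0 .
  \]
  As $\det T=a^g$, the fraction $\tilde P/\tilde Q$ is in lowest terms. Its values
  at $a$ and at $b$ are $x_{m-1}$ and $y_{m-1}$, so it is invariant too. The
  degrees of the two fractions thus differ by an even number $2h$. The entries of
  $T$ have degree at most $\lceil g/2\rceil$, and those of $T^{-1}$ have degree at
  most $-\lfloor g/2\rfloor$. Hence $\lfloor g/2\rfloor\le2h\le\lceil g/2\rceil$,
  and
  \[
    3\le g/h\le d:=\min(g,5).
  \]
  By invariance, $P(b_0)/Q(b_0)=2(n-1)=\beta_0\gamma_{n-2}/\gamma_{n-1}$. It
  follows from \eqref{eq:rec} and \eqref{eq:EM} that
  \[
    |\tilde Q(b_0)/Q(b_0)|=\beta_0^g\,|\gamma_{m-1}/\gamma_{n-1}|
    =\beta_0^gM_n/M_m .
  \]
  Applying \eqref{eq:Q} to $Q$ and $\tilde Q$, and then the inequality between
  arithmetic and geometric means, we find
  \begin{equation}\label{eq:lower}
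    c^h=\frac{M_n}{M_m}\prod_{i=m}^{n-1}\frac{\beta_0}{2i}>X^g .
  \end{equation}

  \emph{Step 5: conclusion.} If $X\ge1$, then \eqref{eq:upper} gives
  $cm\le2(1-\theta)+2(1+\theta)X^2\le4X^2$, whereas \eqref{eq:lower} gives
  $c>X^2$. This contradicts $m>4$.

  So $X<1$, and Step~1 implies $m>5$. Since $X>1/(1+\theta)$, \eqref{eq:upper}
  gives
  \[
    cm\le(1+\theta)^2(3-2\theta)X^2\le(5/3)^3X^2,
  \]
  whereas \eqref{eq:lower} gives $c>X^d$. Moreover
  $X>\frac{m+g+4}{2m+g-1}\ge\frac{m+d+4}{2m+d-1}$. Therefore
  \[
    m\Bigl(\frac{m+d+4}{2m+d-1}\Bigr)^{d-2}<\frac{125}{27}.
  \]
  For $d=3$ and $d=4$ the left-hand side exceeds $5$, because
  \begin{align*}
    m(m+7)-5(2m+2)&=(m-5)(m+2),\\
    m(m+8)^2-5(2m+3)^2&=(m-5)(m^2+m+9).
  \end{align*}
  For $d=5$ the inequality fails as well since, with $e=m-5>0$,
  \[
    27m(m+9)^3-125(2m+4)^3=27e^4+269e^3+546e^2+6468e+27440 .\qedhere
  \]
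\end{proof}

We can now gather the results of the last two sections.

\begin{Thm}\label{thm:cross}
  Let $\alpha,\beta\in\IC\setminus\{0\}$ with $a=\alpha^2\ne b=\beta^2$.
  \begin{enumerate}
  \item In the non-resonant case, $\#\Sigma\le3$. In the resonant case, there is
    at most one extra index.
  \item Assume that $ab$ is algebraic, or that $a/b$ is algebraic, or that $a$ and
    $b$ are algebraically independent. Then $\#\Sigma\le2$ in the non-resonant
    case, and there is no extra index in the resonant case.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Lemmas~\ref{lem:C} and~\ref{lem:AB} show that (H) is impossible, which is the
  first point. For the second, let $\Sigma\ne\emptyset$. If $ab$ or $a/b$ is
  algebraic, then $a$ is transcendental by Lemma~\ref{lem:transc}, and we send it
  to $t$. If $a$ and $b$ are algebraically independent, we send them to $t$ and
  $\pi t$. In each case $b$ is not a unit and Lemma~\ref{lem:corner} applies.
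\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
  The first two points follow from Lemma~\ref{lem:gap} and
  Theorem~\ref{thm:cross}, since $ab=\kappa^2$. As $\kappa\to0$,
  $\lambda_{k,\ell}(\kappa)$ tends to $j_{\nu_k+1,\ell}^2$
  \cite[Lemma~4.5 and Section~6]{DNT}, and these limits are pairwise different
  (see the appendix). Two branches are therefore different analytic functions of
  $\kappa$, and they meet at most countably often.
\end{proof}

\section{Nodal properties of the eigenfunctions}\label{sec:nodal}

We return to the setting of Theorem~\ref{thm:nodal}, which is proved by the
following lemma and three propositions. Let
\[
  U(r)=J_\nu(\alpha r),\qquad V(r)=J_\nu(\beta r),\qquad\Phi=U/V,\qquad r_0=0 .
\]
By \eqref{eq:branch}, $n$ is the number of zeros of $V$ in $\oo{0,1}$. By
\eqref{eq:R}, we have to count the zeros of $U-(-1)^\ell t_\ell V$.

\begin{Lem}\label{lem:Phi}
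  The function $r\mapsto F_\nu(\alpha r,\beta r)$ has exactly $\ell$ roots
  $r_1<\dots<r_\ell=1$ in $\oc{0,1}$. For $0\le i\le\ell$ we have
  $\Phi(r_i)=(-1)^it_i$, in the sense of limits. For $i\ge1$, $r_i$ is a simple
  zero of $\Phi'$. For $i<\ell$, $(-1)^i\Phi'<0$ on $\oo{r_i,r_{i+1}}$ away from
  the poles of $\Phi$.
\end{Lem}

\begin{proof}
  Set $\vartheta(r)=\psi(\alpha r)-\psi(\beta r)$ and $W=r(U'V-UV')$. Then
  \[
    W=-F_\nu(\alpha r,\beta r)=-\rho(\alpha r)\rho(\beta r)\sin\vartheta,\qquad
    W'=-(\alpha^2-\beta^2)\,rUV .
  \]
  Suppose that $\vartheta(r^*)=i\pi$. At $r^*$, the vector $(U,rU')$ is
  $(-1)^i\rho(\alpha r^*)/\rho(\beta r^*)$ times $(V,rV')$. Hence $(-1)^iUV>0$ in a
  punctured neighbourhood of $r^*$. So $(-1)^iW$ decreases there, which means that
  $\vartheta$ crosses the level $i\pi$ upwards. Since $\vartheta>0$,
  $\vartheta(0^+)=0$ and $\vartheta(1)=\ell\pi$, each of the levels
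  $\pi,\dots,\ell\pi$ is reached exactly once, and no other multiple of $\pi$ is
  reached. The zero of $W$ at $r_i$ is simple if $V(r_i)\ne0$ and triple
  otherwise. All the claims now follow from $\Phi'=W/(rV^2)$.
\end{proof}

\begin{Prop}
  We have $Z=n+\eta+2s$, and the multiple zeros are the points $r_i$,
  $0<i<\ell$, with $\ell-i$ even and $t_i=t_\ell$.
\end{Prop}

\begin{proof}
  The function to be studied is $V\cdot(\Phi-(-1)^\ell t_\ell)$. The zeros of $V$
  at points $r_i$ are not poles of $\Phi$, and each contributes one to $Z$. The
  other zeros of $V$ are simple poles of $\Phi$. Let $n_i$ be the number of poles
  in $\oo{r_i,r_{i+1}}$. On this interval $(-1)^i\Phi$ goes from $t_i$ to
  $-t_{i+1}$ and decreases between poles. It therefore takes a real value $n_i+1$
  times if this value lies in $\oo{-t_{i+1},t_i}$, and $n_i$ times otherwise. For
  the value $(-1)^{\ell-i}t_\ell$, the first alternative holds when $\ell-i$ is
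  even and $t_i>t_\ell$, and when $\ell-i$ is odd and $t_{i+1}>t_\ell$. Summing
  over $i$, we have found so far
  \[
    n+\eta+2\,\#\{i\mid0<i<\ell,\ \ell-i\text{ even},\ t_i>t_\ell\}
  \]
  zeros. Finally, $\Phi-(-1)^\ell t_\ell$ vanishes at $r_i$ exactly when $\ell-i$
  is even and $t_i=t_\ell$, and this zero is double.
\end{proof}

\begin{Prop}
  If $\nu>1/2$, then $t_0>t_\ell$.
\end{Prop}

\begin{proof}
  Let $\phi(z)=z^{-\nu}J_\nu(z)$ and
  $H(z)=(z\phi'+\phi)^2+(2\nu-1+z^2)\phi^2>0$. Bessel's equation gives
  $H'=(2-4\nu)z\phi'^2$, so $H(\alpha)<H(\beta)$. The vector $(\phi,z\phi')$ at
  $\alpha$ is $\pm t_\ell/t_0$ times the same vector at $\beta$. As $\alpha>\beta$,
  this implies $H(\alpha)\ge(t_\ell/t_0)^2H(\beta)$.
\end{proof}

It remains to see that the bounds cannot be improved.

\begin{Prop}
  There are arbitrarily large $\kappa$ for which $t_\ell>t_i$ for all $0<i<\ell$,
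  and arbitrarily large $\kappa$ for which $t_\ell<t_i$ for all $0\le i<\ell$.
\end{Prop}

\begin{proof}
  Let $\kappa\to\infty$. By \eqref{eq:branch}, $\alpha-\beta$ is bounded, so
  $\varepsilon=\alpha/\beta-1\to0$. For $1\le i\le\ell$ set $z_i=\beta r_i$ and
  $z_i'=(1+\varepsilon)z_i$. Since $\psi(z_i')-\psi(z_i)=i\pi$, we have
  $z_i\to\infty$.

  Write $y=\sqrt z\,J_\nu=A\cos\chi$ and $y'=-A\sin\chi$. From
  $y''+(1+O(z^{-2}))y=0$ we get $\chi'=1+O(z^{-2})$ and $A'/A=O(z^{-2})$. In
  particular $\chi(z)=z+\chi_0+o(1)$ for some constant $\chi_0$. The vector
  $(y,zy')$ at $z_i'$ is $\pm t_i\sqrt{1+\varepsilon}$ times the same vector at
  $z_i$, and $J_\nu$ has $i$ zeros in $\oc{z_i,z_i'}$. With $\chi_i=\chi(z_i)$,
  this gives
  \begin{gather*}
    \chi(z_i')-\chi_i=i\pi-\tfrac12\varepsilon\sin2\chi_i+O(\varepsilon^2),\\
    \frac{A(z_i')^2}{A(z_i)^2}=t_i^2(1+\varepsilon)
    \Bigl(\cos^2\chi_i+\frac{\sin^2\chi_i}{(1+\varepsilon)^2}\Bigr).
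  \end{gather*}
  The first relation shows that $\varepsilon z_i\to i\pi$. The left-hand sides are
  then $\varepsilon z_i+O(\varepsilon^2)$ and $1+O(\varepsilon^2)$. Setting
  $\omega=\pi/\varepsilon$, we arrive at
  \[
    \chi_i+\tfrac12\sin2\chi_i=\chi_0+i\omega+o(1),\qquad
    t_i^2=1-\varepsilon\cos2\chi_i+O(\varepsilon^2).
  \]
  The map $\chi\mapsto\chi+\frac12\sin2\chi$ is an increasing homeomorphism which
  commutes with the translation by $\pi$ and fixes the multiples of $\pi/2$.

  Choose $\omega_*\in\oc{0,\pi/\ell}$ with $\chi_0+\ell\omega_*\in\pi/2+\pi\IZ$. As
  $\omega$ depends continuously on $\kappa$ and tends to infinity, we may let
  $\kappa\to\infty$ with $\omega\in\omega_*+\pi\IZ$. Then $\cos2\chi_\ell\to-1$.
  For $0<i<\ell$, the limit of $\cos2\chi_i$ is greater than $-1$, because
  $0<(\ell-i)\omega_*<\pi$. So $t_\ell>t_i$ eventually. Choosing instead
  $\chi_0+\ell\omega_*\in\pi\IZ$, we get in the same way $t_\ell<t_i$ for
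  $0<i<\ell$, and also $t_\ell<1\le t_0$.
\end{proof}

\section{Extension to other values of the parameters}\label{sec:ext}

Theorem~\ref{thm:cross} holds for complex $\alpha$ and $\beta$. If $\kappa^2$ is
replaced in \eqref{eq:pbm} by a negative number, as in \cite{DNT2}, then $\beta$ is
imaginary and there is no resonance. So every eigenvalue of a clamped ball under
tension or compression in this range has at most three degrees. For $\lambda=0$ we
have $a/b=-1$, and we recover the bound of two degrees due to Mangoubi and
Rosenblatt \cite{MR}. The transmission eigenvalues of a ball with constant
refractive index, real or not, are also the roots of the functions $F_\nu$, with
$a/b$ equal to the index. Theorem~\ref{thm:cross} applies to them as well.

\begin{Rem}\label{rem:schanuel}
  What separates Theorem~\ref{thm:mult} from a bound of three degrees for all
  eigenvalues is the possibility that $f_\nu(j_{\mu,m}^2)=f_\nu(j_{\mu,n}^2)$ with
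  $m\ne n$. If $f_\nu$ has degree at least $2$, the equation $f_\nu(a)=f_\nu(b)$
  defines a curve outside the diagonal, so the recurrence alone cannot exclude
  this. Algebraic relations between Bessel zeros are the subject of \cite{BKKP},
  where they are shown to be sparse; their absence is an open problem. In odd
  dimensions, Schanuel's conjecture would be enough, much as in \cite{MR,BKKP}.
  Indeed, at a resonant pair $e^{\mathrm i\alpha}$ and $e^{\mathrm i\beta}$ are then
  algebraic over $\IQ(\alpha,\beta)$. The conjecture implies that $\alpha/\beta$ is
  rational or that $\alpha$ and $\beta$ are algebraically independent, and the second
  point of Theorem~\ref{thm:cross} excludes the extra index.
\end{Rem}

\appendix
\section{Appendix: Bessel functions}

The following facts were used above. Unless another source is given, they can be
found in \cite{Watson}.

\subsection*{Recurrences}
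The sequences $J_i(z)$ and $Y_i(z)$ satisfy \eqref{eq:rec}, and
\begin{gather}
  zJ_\nu'(z)=\nu J_\nu(z)-zJ_{\nu+1}(z)=zJ_{\nu-1}(z)-\nu J_\nu(z),\label{A:rec}\\
  J_{\nu+1}(z)Y_\nu(z)-J_\nu(z)Y_{\nu+1}(z)=\frac2{\pi z}.\label{A:cas}
\end{gather}

\subsection*{Nicholson's formula}
For $z>0$ \cite[\S13.73]{Watson},
\begin{equation}\label{A:nich}
  M_\nu^2(z)=\frac8{\pi^2}\int_0^\infty K_0(2z\sinh\xi)\cosh(2\nu\xi)\,d\xi,
\end{equation}
where $K_0>0$ is the modified Bessel function. Hence, for $\nu\ge0$, $M_\nu^2(z)$ is
increasing and strictly convex, both in $\nu$ and in $\nu^2$. The function
$\Lambda(x)=xK_0'(x)/K_0(x)=-xK_1(x)/K_0(x)$ satisfies $x\Lambda'=x^2-\Lambda^2<0$,
because $K_1>K_0$. It follows that $K_0(z_2x)/K_0(z_1x)$ decreases in $x$ when
$0<z_1<z_2$.

\subsection*{Zeros}
For $\nu\ge0$ the zeros of $J_\nu$ are real, and $j_{\nu,1}$ is increasing in $\nu$,
greater than $\nu$, and concave \cite{Elbert}. The function $j_{\nu,1}-\nu$, being
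concave and positive, is non-decreasing. As $j_{7,1}=11.086\ldots$,
\begin{equation}\label{A:j}
  j_{\nu,1}>\nu+4\qquad\text{for }\nu\ge7 .
\end{equation}

\subsection*{Transcendence}
Siegel's theorem \cite{Siegel,Shidlovskii} states that, if $\alpha$ and $\beta$ are
non-zero algebraic numbers with $\alpha^2\ne\beta^2$, then $J_0(\alpha)$,
$J_0'(\alpha)$, $J_0(\beta)$, $J_0'(\beta)$ are algebraically independent. The
Lindemann--Weierstrass theorem \cite{Shidlovskii} states that exponentials of distinct
algebraic numbers are linearly independent over $\Qb$. Finally, for rational $\nu\ge0$
and integer $m\ge1$, $J_\nu$ and $J_{\nu+m}$ have no common positive zero
\cite[\S15.28]{Watson}.

\end{document}
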